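\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{numfirstdef}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numfirst}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{numfirstdef}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
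\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ob}{\overline{\Omega}}

\title{\sc The number of critical points of the Aharonov--Bohm energy: nodal junctions and energy minimizing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Dirichlet energy of a planar Schr\"odinger operator with $n$ Aharonov--Bohm poles of half--integer circulation, as a function of the poles. For one pole, a simply connected domain and a boundary trace with three zeros, Noris and Terracini proved that the critical points are the triple points of the nodal set, and that there is at most one. We count the critical points for any number of poles, of sign changes of the trace and of holes in the domain. If the domain is simply connected and the trace changes sign $k\geq2$ times, there are at most $\binom{(k+n)/2-1}{n}$ of them. This bound is attained, for all $n$ at once, by an open and dense set of traces, and the total number is then the $(k-1)$--th Fibonacci number. These facts follow from an exact identity between Fibonacci polynomials, valid for every smooth trace with simple zeros, which has an equally explicit form when there are holes. In the simply connected case the optimal $k$--partition is the critical point of largest energy.
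\end{abstract}

\section{Introduction}

Aharonov--Bohm operators with half--integer circulation have solutions whose nodal lines meet in odd number at the poles \cite{HHOO}, just as the interfaces of an optimal partition may do. Noris and Terracini \cite{NT} gave this analogy a variational form. They fix, on the boundary of a simply connected domain, a trace which vanishes three times, and regard the energy of the solution as a function of the position of a single pole. They prove that this function, when differentiable, is critical exactly at the points where three nodal arcs meet. They also prove that there is at most one such point, and that the corresponding nodal domains form the optimal $3$--partition.

With more zeros, more poles or more boundary components, uniqueness is lost. The purpose of this paper is to find what replaces it: we determine the number of critical points in all these cases.

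Let $\Omega\subset\R^2\simeq\C$ be a bounded domain whose boundary consists of $h+1$ smooth closed curves, $h\geq0$. Let $V\in L^\infty(\Omega,\R)$ satisfy the coercivity assumption of \cite{NT},
\begin{equation}\label{coercive}
\int_\Omega\left(|\nabla f|^2+Vf^2\right)>0\qquad\text{for all } f\in H^1_0(\Omega)\setminus\{0\}.
\end{equation}
It is convenient to eliminate the gauge from the start. By a \emph{sign bundle} we mean a real line bundle with transition functions $\pm1$; its sections are real functions defined locally up to sign. We fix a sign bundle $\ell$ on $\partial\Omega$ and call its sections \emph{traces}. These are the $K_\psi$--real traces of \cite{NT}, as we recall in Section \ref{sec:prel}.

\begin{defi}
A \emph{configuration with $n$ poles} is a pair $\ba=(a,L)$, where $a=\{a_1,\dots,a_n\}$ is a set of $n\geq 0$ points of $\Omega$ and $L$ is a sign bundle on $\Ob\setminus a$ which extends $\ell$ and is nontrivial around each $a_j$. Two extensions are identified if they are isomorphic by a map which is the identity on $\ell$. The set of these configurations is denoted by $\mathcal C_n$.
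\end{defi}

Only one parity of $n$ is compatible with $\ell$. For this parity, $\mathcal C_n$ is a $2^h$--sheeted covering of the manifold of $n$--point subsets of $\Omega$. In particular, if $\Omega$ is simply connected a configuration is just a set of poles. Given a trace $\gamma\in H^{1/2}$, $\gamma\not\equiv0$, the \emph{magnetic energy} is
\[
\varphi(\ba)=\min\left\{\int_\Omega\left(|\nabla u|^2+Vu^2\right):\ u\in H^1(L),\ u=\gamma\text{ on }\partial\Omega\right\}.
\]
The minimizer $u_\ba$ is unique. We write $\cN(\ba)$ for its nodal set in $\Ob$, poles included, and $m(p)$ for the number of nodal arcs issuing from $p\in\cN(\ba)\cap\Omega$. This number is odd exactly at the poles. We call $p$ a \emph{junction} if $m(p)\geq3$. At a pole,
\[
u_\ba(z)=\re\big(c_j(z-a_j)^{1/2}\big)+o(|z-a_j|^{1/2}),
\]
with $c_j\in\C$ defined up to sign. The criticality theorem of \cite{NT} extends as follows, with no differentiability assumption.

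\begin{teo}[(Criticality)]\label{thm:crit}
The function $\varphi$ is of class $C^1$ on $\mathcal C_n$. Its derivative along the displacement $\xi\in\C^n$ of the poles is
\[
d\varphi(\ba)\,\xi=\frac{\pi}{2}\sum_{j=1}^n\re\big(c_j^2\,\xi_j\big).
\]
Hence $\ba$ is critical if and only if all its poles are junctions.
\end{teo}

Let $\Crit_n(\gamma)$ be the set of critical points in $\mathcal C_n$, with the convention $\Crit_0(\gamma)=\mathcal C_0$, and let $\Crit(\gamma)=\bigcup_n\Crit_n(\gamma)$.

\begin{defi}
A trace is \emph{regular} if it is of class $C^2$ and its zeros are simple. A continuous trace $\gamma$ has $k$ \emph{sign changes} if $k$ is the least number of zeros of a regular trace $\gamma_0$ such that $\gamma\gamma_0\geq0$.
\end{defi}

The admissible values of $n$ are those with $n\equiv k \pmod 2$. Recall that the Fibonacci polynomials $F_j(t)$ and the Lucas polynomials $\Lambda_j(t)$ solve the recurrence $X_{j+1}=tX_j+X_{j-1}$, with $F_0=0$, $F_1=1$ (so that $F_{-1}=1$) and $\Lambda_0=2$, $\Lambda_1=t$. We set
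\[
P_{k,h}(t)=\begin{cases}(t^2+4)^{h/2}\,F_{k+h-1}(t)&\text{if $h$ is even},\\[2pt]
(t^2+4)^{(h-1)/2}\,\Lambda_{k+h-1}(t)&\text{if $h$ is odd},\end{cases}
\]
and denote by $N_n(k,h)$ the coefficient of $t^n$ in $P_{k,h}$. Our main result is an identity which requires no genericity.

\begin{teo}[(Global count)]\label{thm:count}
Let $\gamma$ be a regular trace with $k\geq0$ zeros. Then $\Crit(\gamma)$ is finite and
\begin{equation}\label{identity}
\sum_{\ba\in\Crit(\gamma)}\ \ \prod_{p\text{ junction of }\cN(\ba)}F_{m(p)-1}(t)\;=\;P_{k,h}(t).
\end{equation}
\end{teo}

A triple point contributes the factor $F_2=t$. This leads to the optimal bound, which also holds for traces with arbitrary zero sets.

\begin{teo}[(Sharp bound)]\label{thm:bound}
\begin{itemize}
\item[(i)] Let $\gamma\in C^0\cap H^{1/2}$ have $k$ sign changes and not vanish identically on any component of $\partial\Omega$. Then, for every $n$,
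\[
\#\Crit_n(\gamma)\;\leq\sum_{\ba\in\Crit_n(\gamma)}\ \prod_{j=1}^n\frac{m(a_j)-1}{2}\;\leq\; N_n(k,h).
\]
\item[(ii)] There is an open and dense set $\mathcal O$ of regular traces, in the $C^2$ topology, with the following property. If $\gamma\in\mathcal O$ has $k$ zeros, all junctions of all its critical configurations are triple, and $\#\Crit_n(\gamma)=N_n(k,h)$ for every $n$.
\end{itemize}
\end{teo}

\begin{coro}\label{coro}
\begin{itemize}
\item[(i)] Let $\Omega$ be simply connected and let $\gamma\in C^0\cap H^{1/2}$ have $k\geq2$ sign changes. For $n\equiv k\pmod 2$, the energy with $n$ poles has at most
\[
\binom{\frac{k+n}{2}-1}{n}
\]
critical points, hence none if $n>k-2$. Equality holds for $\gamma\in\mathcal O$, and then $\#\Crit(\gamma)$ is the Fibonacci number $F_{k-1}(1)$.
\item[(ii)] For every $h$ and every regular trace with an odd number $k$ of zeros, the critical points of the energy with one pole $a_1$ satisfy
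\[
\sum_{\ba\in\Crit_1(\gamma)}\big(m(a_1)-1\big)=2^h(k+h-1).
\]
\end{itemize}
\end{coro}

For $h=0$, $k=3$, $n=1$, part (i) is the uniqueness of the triple point proved in \cite{NT}, and part (ii) adds that every regular trace has one. With seven zeros on a disk one generically finds $3$, $4$ and $1$ critical points with $1$, $3$ and $5$ poles respectively. On an annulus the Fibonacci numbers are replaced by the Lucas numbers.

The next statement locates the optimal partition among the critical points. Let $h=0$, let $\gamma$ be regular with $k\geq2$ zeros, and let $I_1,\dots,I_k$ be the arcs between them. Consider the problem
\begin{equation}\label{partition}
\min\left\{\sum_{i=1}^k\int_\Omega\left(|\nabla u_i|^2+Vu_i^2\right):
\begin{array}{l}u_i\in H^1(\Omega),\ u_i\geq0,\ u_iu_j=0\text{ for }i\neq j,\\ u_i=|\gamma|\mathbf 1_{I_i}\text{ on }\partial\Omega\end{array}\right\}.
\end{equation}

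\begin{teo}[(Optimal partition)]\label{thm:partition}
Exactly one critical configuration $\ba_*$ has $k$ nodal domains. The restrictions of $|u_{\ba_*}|$ to these domains form the unique solution of \eqref{partition}, and $\varphi(\ba)<\varphi(\ba_*)$ for every other $\ba\in\Crit(\gamma)$. A critical configuration with $k-2$ poles is necessarily $\ba_*$.
\end{teo}

Finally, we show in Section \ref{sec:generic} that the critical configurations depend continuously on the trace.

Let us compare these results with earlier work. After \cite{NT}, the link between criticality and multiple junctions was developed mainly for eigenvalues, for one pole in \cite{BNNT,AF} and for several poles in \cite{Le}. Theorem \ref{thm:crit} is the counterpart of that link for the Dirichlet problem, and its proof is a standard inner variation. We do not consider eigenvalues here, and we keep assumption \eqref{coercive} throughout.

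Existence, uniqueness and regularity for problem \eqref{partition} are due to Conti, Terracini and Verzini \cite{CTV1}. The fact that a segregated stationary state is determined by the traces of its components, and is therefore the minimizer, was proved for three components in \cite{CTV2,NT} and for any number of harmonic components by Wang and Zhang \cite{WZ}; see also \cite{AB}. Our Section \ref{sec:cover} adapts these results to coverings of $\Omega$. It borrows the maximum principle for the distance between two states from \cite{WZ} and from the theory of harmonic maps into trees \cite{GS}. Lanzara, Montefusco, Nesi and Spadaro \cite{LMNS} used the Hopf differential to show that harmonic segregated states in the disk generically have only triple junctions. In the related setting of Boutroux curves, Bertola proves uniqueness for a given connectivity pattern \cite{B1} and points out the difficulty of counting solutions \cite{B2}.

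Each of the uniqueness theorems above concerns one prescribed grouping of the boundary arcs into phases. They do not tell how many different states arise, or with how many poles, since many groupings give the same state. To our knowledge, Theorems \ref{thm:count} and \ref{thm:bound} are new even for $V=0$ in the disk.

The idea of the proof is to exploit this very redundancy. Colour the boundary arcs with $q$ colours, adjacent arcs being coloured differently, and minimize the energy among segregated states. The result is a critical configuration together with a proper colouring of its nodal domains, and this correspondence is a bijection. In a disk, the number of colourings of the nodal domains depends only on the multiplicities of the junctions, so that counting both sides gives \eqref{identity}. When there are holes this is false, but it becomes true again if the colours are permuted at random around each hole. Averaging over coverings by cutting and gluing is a device familiar from gauge theory with finite group \cite{DW}.

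The paper is divided as follows. Sections \ref{sec:prel} and \ref{sec:nodal} collect the facts we need on the equation and on nodal sets. Theorem \ref{thm:crit} is proved in Section \ref{sec:crit}. Section \ref{sec:cover} establishes the bijection and Theorem \ref{thm:partition}. Section \ref{sec:count} contains the proofs of Theorems \ref{thm:count} and \ref{thm:bound}(i), and Section \ref{sec:generic} those of Theorem \ref{thm:bound}(ii) and Corollary \ref{coro}.

\section{Preliminaries}\label{sec:prel}

\subsection{Gauge invariance}
This subsection only serves to translate our notation into that of \cite{HHOO,NT}. Given a smooth $\psi:\partial\Omega\to S^1$, the lines $\{\zeta\in\C:\zeta=\psi\bar\zeta\}$, with unit vectors $\pm\psi^{1/2}$, form a sign bundle $\ell$. Its sections are the $K_\psi$--real traces $\Gamma=\psi\bar\Gamma$. A smooth extension $\Psi:\Ob\setminus a\to S^1$ of $\psi$, of odd degree around each pole, defines in the same way a bundle $L$. It also defines the Aharonov--Bohm potential $\mathbf A=\frac1{2i}\bar\Psi\nabla\Psi$, which has half--integer circulation at the poles. Locally $\Psi=e^{2i\Theta}$ and $\mathbf A=\nabla\Theta$, and
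\[
(i\nabla+\mathbf A)(e^{i\Theta}u)=ie^{i\Theta}\nabla u .
\]
Separating the real and imaginary parts of $u$, we see that $\varphi(\ba)$ is the minimum of $\int(|(i\nabla+\mathbf A)U|^2+V|U|^2)$ over complex functions with trace $\Gamma$. For $h=0$, $n=1$ this is the function studied in \cite{NT}.

For general $h$, the isomorphism class of $L$ is determined by its holonomies around the poles and the boundary curves. It can be identified with $\ell$ on $\partial\Omega$ in $2^{h+1}$ ways. Dividing by the global sign leaves the $2^h$ sheets of $\mathcal C_n$.

\subsection{Removing the potential}
The space $H^1(L)$ consists of the sections $u$ with $u,\nabla u\in L^2(\Omega\setminus a)$. For these, $|u|\in H^1(\Omega)$. Wirtinger's inequality for antiperiodic functions gives $u/|z-a_j|\in L^2$, so the sections vanishing near the poles are dense.

Let $\rho$ solve $-\Delta\rho+V\rho=0$ with $\rho=1$ on $\partial\Omega$. Then $\rho\in W^{2,r}(\Omega)$ for all $r<\infty$, and $\rho>0$ on $\Ob$ by \eqref{coercive} and Harnack's inequality. Put $\sigma=\rho^2\in C^1(\Ob)$. For $u=\rho v$ an integration by parts gives
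\begin{equation}\label{ground}
\int_\Omega\left(|\nabla u|^2+Vu^2\right)=\int_\Omega\sigma|\nabla v|^2+\int_{\partial\Omega}v^2\,\partial_\nu\rho .
\end{equation}
The last term depends only on the modulus of the trace. Thus $u_\ba$ exists and is unique, and $v_\ba=u_\ba/\rho$ is the only element of $H^1(L)$ with trace $\gamma$ satisfying, away from the poles,
\begin{equation}\label{eq}
\dive(\sigma\nabla v)=0 .
\end{equation}
From now on the words \emph{solution}, \emph{subsolution} and \emph{supersolution} refer to \eqref{eq}, and include finiteness of the energy locally, also near the poles. We use freely the weak and strong maximum principles and the regularity theory of \cite[Chapters 8, 9]{GT}. In particular, away from the poles, solutions are in $W^{2,r}_{loc}$. They are continuous up to the boundary where the trace is continuous, and $C^1$ up to the boundary where the trace is $C^{1,1}$. An isolated point is removable for solutions, subsolutions and supersolutions of finite energy.

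We also need the classical similarity principle of Bers and Vekua \cite{Ve}.

\begin{lemma}\label{similar}
Let $B$ be a disk and let $\Phi\in L^1(B,\C)$ satisfy $\Phi_{\bar z}=\beta\Phi$ in distributions, with $\beta\in L^\infty(B)$. Then $\Phi=e^\omega f$, where $f$ is holomorphic, $\omega\in W^{1,r}(B)$ for all $r<\infty$, and $\|\omega\|_\infty\leq C_B\|\beta\|_\infty$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Cauchy transform of $\beta\mathbf 1_B$. Up to a holomorphic function, $\Phi$ is the Cauchy transform of an $L^1$ function, so $\Phi\in L^r_{loc}$ for $r<2$. The product rule therefore applies and gives $(e^{-\omega}\Phi)_{\bar z}=0$.
\end{proof}

Equation \eqref{eq} reads $2\sigma v_{z\bar z}=-\sigma_{\bar z}v_z-\sigma_zv_{\bar z}$. Hence Lemma \ref{similar} applies to $v_z$, and unique continuation follows. Extending by zero, we see that a solution on a connected set with vanishing Cauchy data on a boundary arc is zero. The same formula gives
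\begin{equation}\label{hopf}
(\sigma v_z^2)_{\bar z}=-\sigma_z|v_z|^2\qquad\text{away from the poles.}
\end{equation}

\section{Properties of the nodal set}\label{sec:nodal}

We begin with the Hartman--Wintner expansion \cite{HW}, in the form used in \cite{HHOO,NT}. If $B\subset\subset\Omega$ is a disk centered at a pole $p$ and containing no other pole, let $S(B)$ be the space of solutions in $B$ which belong to $L^2(B)$. By Caccioppoli's inequality it is closed in $L^2(B)$.

\begin{lemma}\label{local}
Let $v\not\equiv0$ be a solution near $p\in\Omega$, where $p$ is a pole or a zero of $v$. There are $c\neq0$ and an integer $m=m(p)\geq1$, odd if and only if $p$ is a pole, such that
\[
v=\re\big(c(z-p)^{\frac m2}\big)+o(|z-p|^{\frac m2}),\qquad
v_z=\tfrac m4\,c\,(z-p)^{\frac m2-1}+o(|z-p|^{\frac m2-1}).
\]
Near $p$ the nodal set consists of $m$ arcs issuing from $p$.

If $p$ is a pole and $M$ is odd, the set $S_M(B)$ of the $v\in S(B)$ with $m(p)\geq M$, together with $0$, is a closed subspace of finite codimension. The coefficient of $(z-p)^{M/2}$ is continuous on $S_M(B)$.
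\end{lemma}

\begin{proof}
If $p$ is not a pole, write $v_z=e^\omega f$ and integrate along radii. If $p$ is a pole, $\tilde v(y)=v(p+y^2)$ is an odd function of finite energy which solves \eqref{eq} with coefficient $\sigma(p+y^2)$, and we argue in the same way with $\tilde v_y=e^\omega f$. The description of the nodal set follows from the implicit function theorem in the angular variable.

Caccioppoli's inequality and interior estimates bound $\tilde v_y$, and hence $f$, by $C\|v\|_{L^2(B)}$ in a fixed disk around $0$. On $S_M(B)$ the coefficient in question is $2e^{\omega(0)}f^{(M-1)}(0)/M!$, so it is a bounded linear map into $\C$. Its kernel is $S_{M+2}(B)$. Since $S_1(B)=S(B)$, we conclude by induction.
\end{proof}

\begin{lemma}\label{boundary}
Let $z_0$ be a zero of a regular trace $\gamma$. Let $v$ be a real solution of finite energy in $\Omega\cap B_r(z_0)$, continuous up to $\partial\Omega$, with $|v|=|\gamma|$ there. Then one of the following holds near $z_0$.
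\begin{itemize}
\item[(a)] The trace of $v$ is $\pm\gamma$, and the nodal set is a single arc transversal to $\partial\Omega$ at $z_0$.
\item[(b)] The trace of $v$ is $\pm|\gamma|$, and $z_0$ is an isolated zero of $v$ in $\Ob$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first case $v$ is $C^1$ up to the boundary, with nonzero tangential derivative at $z_0$. Suppose that the trace is $|\gamma|$. The function $u=\rho v$ has the same trace and a bounded Laplacian. Flatten the boundary by a conformal map, so that $z_0=0$ and $\Omega$ becomes $\{z=x+iy:y>0\}$ locally. Put $c=|\gamma'(0)|>0$ and
\[
H=\frac2\pi\Big(y\log\frac1{|z|}+x\Big(\frac\pi2-\arg z\Big)\Big)\;\geq\;\frac2\pi\,y\log\frac1{|z|}+\frac{|x|-y}{2}.
\]
The function $H$ is harmonic, has finite energy and has trace $|x|$. Since $|\gamma|-c|x|$ is of class $C^{1,1}$ and vanishes at $0$ with its derivative, $u-cH$ is $C^1$ up to the boundary and $|u-cH|\leq Cy+o(|z|)$. Hence $u>0$ for small $z\neq0$.
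\end{proof}

\begin{defi}
Let $\Sigma$ be a compact connected planar surface with boundary. A \emph{net} in $\Sigma$ is a finite embedded graph $\cN$, closed curves without vertices being allowed, with the following properties. It meets $\partial\Sigma$ exactly at its vertices of degree one, called \emph{ends}. Its other vertices, called \emph{junctions}, have degree $m(p)\geq3$. Every component of $\Sigma\setminus\cN$, called a \emph{face}, meets $\partial\Sigma$.
\end{defi}

\begin{prop}\label{net}
Let $\gamma$ be regular and let all the poles of $\ba$ be junctions. Then $\cN(\ba)$ is a net in $\Ob$ whose ends are the zeros of $\gamma$. The function $|v_\ba|$ determines $\ba$.
\end{prop}

\begin{proof}
Lemmas \ref{local} and \ref{boundary}(a) and compactness show that $\cN(\ba)$ is a finite graph with the required vertices. On each face $|v_\ba|$ is a positive solution, so the face meets $\partial\Omega$ by the maximum principle.

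Suppose that $|v_\ba|=|v_{\ba'}|$. The poles coincide, being the points where $m$ is odd. On a disk without poles, $v_{\ba'}=\pm v_\ba$ by unique continuation. These signs define an isomorphism $L\to L'$ taking $v_\ba$ to $v_{\ba'}$. It fixes $\gamma$, so it is the identity on $\ell$.
\end{proof}

\section{Criticality}\label{sec:crit}

For $X\in C_c^\infty(\Omega,\C)$ and small $\varepsilon$ let $T=\mathrm{id}+\varepsilon X$. If $v$ is a function or a section of finite energy, a change of variables gives
\begin{equation}\label{change}
\int_\Omega\sigma|\nabla(v\circ T^{-1})|^2=\int_\Omega (\sigma\circ T)\,|DT^{-\top}\nabla v|^2\det DT .
\end{equation}
The derivative of this expression at $\varepsilon=0$ is
\begin{multline}\label{inner}
\int_\Omega\Big(|\nabla v|^2\dive(\sigma X)-2\sigma\,DX\nabla v\cdot\nabla v\Big)\\
=8\re\int_\Omega\Big(\sigma_z|v_z|^2X-\sigma v_z^2X_{\bar z}\Big).
\end{multline}

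\begin{proof}[Proof of Theorem \ref{thm:crit}]
Choose real cut--off functions $\eta_j\in C_c^\infty(\Omega)$ with disjoint supports and with $\eta_j=1$ near $a_j$. For small $\xi\in\C^n$ put $X=\sum\xi_j\eta_j$. The map $\mathrm{id}+X$ carries $\ba$ to the nearby configuration with poles $a_j+\xi_j$, and preserves traces.

By \eqref{ground} and \eqref{change}, the energy of that configuration is a constant plus the minimum of $\int M_\xi\nabla v\cdot\nabla v$ over a fixed affine subspace of $H^1(L)$. The matrices $M_\xi$ are uniformly positive, and $\xi\mapsto M_\xi$ is $C^1$ with values in $L^\infty$. By the implicit function theorem the minimizer, and hence $\varphi$, is $C^1$ in $\xi$. Moreover $d\varphi(\ba)\xi$ is given by \eqref{inner} with $v=v_\ba$.

Let $\Phi=\sigma v_z^2$. By \eqref{hopf}, the last integrand in \eqref{inner} equals $-(\Phi X)_{\bar z}$ away from the poles. By Lemma \ref{local},
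\[
\Phi=\frac{c_j^2}{16(z-a_j)}+o(|z-a_j|^{-1})\qquad\text{as }z\to a_j.
\]
Green's formula gives
\[
d\varphi(\ba)\xi=8\re\sum_j\lim_{r\to0}\frac1{2i}\oint_{|z-a_j|=r}\Phi X\,dz=\frac\pi2\sum_j\re(c_j^2\xi_j).
\]
Finally, $c_j=0$ if and only if $m(a_j)\geq3$.
\end{proof}

\section{Energy minimizing partitions on coverings}\label{sec:cover}

In this section $\gamma$ is a regular trace, $Z$ is its zero set and $k=\#Z$. We fix an integer $q\geq3$ and a $q$--sheeted covering $Y\to\Ob$, not necessarily connected. The points of a fibre play the role of colours.

\begin{defi}
A \emph{colouring} of a net $\cN$ is a continuous section of $Y$ over the complement of $\cN$ such that, locally along each edge, the two sides lie in different sheets. The set of colourings is $\Col(\cN,Y)$. A \emph{boundary colouring} is a continuous section of $Y$ over $\partial\Omega\setminus Z$ such that the two sides of each point of $Z$ lie in different sheets.
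\end{defi}

A function $W$ on $Y$ is locally a $q$--tuple $(w_1,\dots,w_q)$ of functions on $\Ob$. We write
\[
w=\sum_i w_i,\qquad \hat w_i=w_i-\sum_{j\neq i}w_j .
\]
For a boundary colouring $\kappa$, let $G_\kappa$ be the Lipschitz function on $\partial Y$ which equals $|\gamma(z)|$ at $\kappa(z)$ and vanishes off the image of $\kappa$. Set
\[
\cU_\kappa=\left\{W\in H^1(Y):\ W\geq0,\ \ w_iw_j=0\text{ for }i\neq j,\ \ W=G_\kappa\text{ on }\partial Y\right\}.
\]
This class is nonempty, as one sees by extending $G_\kappa$ to a collar, and it is weakly closed. Therefore the energy
\[
\mathcal E(W)=\int_Y\sigma|\nabla W|^2=\int_\Omega\sigma|\nabla w|^2
\]
has a minimizer in $\cU_\kappa$.

Let $\ba\in\Crit(\gamma)$ and let $\bar\kappa$ be a colouring of $\cN(\ba)$. The \emph{lift} of $(\ba,\bar\kappa)$ is the function on $Y$ which equals $|v_\ba(z)|$ at $\bar\kappa(z)$ and vanishes off the image of $\bar\kappa$. By Proposition \ref{net}, the restriction $\kappa$ of $\bar\kappa$ to $\partial\Omega\setminus Z$ is a boundary colouring. The lift is continuous and belongs to $\cU_\kappa$.

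\begin{lemma}\label{compare}
Let $W,W'$ be lifts to the same covering $Y$ of coloured critical configurations, for two regular traces $\gamma,\gamma'$. Then $\delta=\sum_i|w_i-w_i'|$ attains its maximum on $\partial\Omega$.
\end{lemma}

\begin{proof}
Near a nodal point which is not a junction, $\hat w_i$ is one of $v$, $-v$, $-|v|$, and $w_i$ is one of $v^+$, $v^-$, $0$, where $v$ is a solution. Off the nodal set both are solutions. Since junctions are removable,
\begin{equation}\label{subsuper}
w_i\text{ is a subsolution and }\hat w_i\text{ is a supersolution.}
\end{equation}
The same holds for $W'$. Let $\delta(p)>0$ with $p\in\Omega$. By symmetry we may assume that $w_i(p)>0$ for some $i$. Near $p$, the function $w_i$ is then a solution and $\delta=|w_i-\hat w_i'|$. If $w_i(p)>\hat w_i'(p)$, then $\delta=w_i-\hat w'_i$ is a subsolution near $p$. Otherwise $w_i'(p)>w_i(p)>0$, and $\delta=w_i'-w_i$ is a solution near $p$. So $\delta$ is a subsolution where it is positive, and the strong maximum principle applies.
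\end{proof}

\begin{prop}\label{minimizer}
Every minimizer $W$ of $\mathcal E$ in $\cU_\kappa$ is the lift of a coloured critical configuration.
\end{prop}

\begin{proof}
\emph{Step 1: the Hopf differential.} The diffeomorphisms $\mathrm{id}+\varepsilon X$ of Section \ref{sec:crit} lift to $Y$ and preserve $\cU_\kappa$. Hence \eqref{inner} vanishes for $v=w$ and all $X$. This means that $\Phi=\sigma w_z^2\in L^1$ satisfies $\Phi_{\bar z}=-\sigma_z|w_z|^2$, and the right hand side is bounded by $C|\Phi|$. By Lemma \ref{similar}, either $w$ is a positive constant, or $\Phi\in W^{1,r}_{loc}$ for all $r<\infty$ and its zeros are isolated. In both cases $|\nabla w_i|\leq|\nabla w|$ is locally bounded, so $W$ is locally Lipschitz. By minimality $w_i$ is a solution where it is positive.

\emph{Step 2: the interior nodal set.} Let $p\in\Omega$ with $w(p)=0$ and $\Phi(p)\neq0$. In a small disk around $p$ choose a continuous square root $\zeta\in W^{1,r}$ of $\Phi/\sigma$. Then $w_z=\pm\zeta\neq0$ almost everywhere, so $\{w=0\}$ has measure zero there. On $\{w>0\}$ the sign is locally constant and $w$ is a solution. Thus
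\[
\im\zeta_{\bar z}=0,\qquad\re(\sigma\zeta)_{\bar z}=0
\]
almost everywhere, and hence in distributions. It follows that $\zeta=v_z$ for a real solution $v$ with $v(p)=0$ and $\nabla v\neq0$.

Take $v$ as the first of two $C^1$ coordinates on a small rectangle. Since $\nabla w=\pm\nabla v$, we get $w=f(v)$, where $f\geq0$ is Lipschitz, $f(0)=0$, $|f'|=1$ almost everywhere, and $f$ is affine on every interval where it is positive. Such an interval cannot lie between two zeros of $f$. So the zero set of $f$ is an interval of measure zero, and $w=|v|$.

The two sides of $\{v=0\}$ carry different components of $W$. Otherwise only one $w_i$ would be nonzero near $p$. Replacing it in a small disk by the solution with the same boundary values is an admissible variation, so $w_i$ would be a nonnegative solution vanishing at $p$. This contradicts the strong maximum principle.

The set $S=\{w=0,\ \Phi=0\}$ is closed and discrete in $\Omega$. Near every other point we have shown that $w=|v|$ for a solution $v$, unique up to sign. These local solutions form a section $v$ of a sign bundle $L$ on $\Omega\setminus S$. Let $a$ be the set of points of $S$ around which $L$ is nontrivial. Across the other points of $S$ both $L$ and $v$ extend. At each $p\in S$ we have $|\nabla v|\to0$, so $m(p)\geq3$ by Lemma \ref{local}.

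\emph{Step 3: continuity up to the boundary.} The proof of \eqref{subsuper} is local and applies to $W$. Let $z_0\in\partial\Omega$ and let $g_i$ be the local components of $G_\kappa$. Take a smooth simply connected subdomain of $\Omega$ which coincides with $\Omega$ near $z_0$, and compare $w_i$ and $\hat w_i$ with the solutions having the same traces on its boundary. These solutions are continuous at $z_0$. Hence
\[
\limsup_{z\to z_0}w_i\leq g_i(z_0),\qquad\liminf_{z\to z_0}\hat w_i\geq\hat g_i(z_0).
\]
Since $w_i=\hat w_i^+$ and $g_i=\hat g_i^+$, the function $W$ is continuous on $Y$.

\emph{Step 4: the set $S$ is finite.} By the maximum principle, every component of $\{w>0\}\subset\Ob$ contains a component of $\partial\Omega\setminus Z$. So $\{w>0\}\cap\Omega$ has at most $k+h+1$ components. The set $\{w=0\}\cap\Omega$ is a locally finite graph without vertices of degree one, and it accumulates on $\partial\Omega$ only at points of $Z$.

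Take $M$ points of $S$. Draw $\partial\Omega$ and three short nodal arcs from each of these points. Prolong each free end in turn along the nodal set until it meets what has already been drawn. If this never happens, the path leaves every compact subset of $\Omega$ and therefore converges to a point of the finite set $Z$. We obtain a finite plane graph with no vertex of degree one and at least $M$ vertices of degree at least three. By Euler's formula its complement in the plane has at least $M/2+2$ components. Exactly $h+1$ of them lie outside $\Omega$, and each of the others contains a component of $\{w>0\}\cap\Omega$. Hence $M\leq 2k+4h$.

\emph{Step 5: the trace.} Since $S$ is finite, $L$ extends to $\Ob\setminus a$, and $v$ extends continuously with $|v|=|\gamma|$ on $\partial\Omega$. Apply Lemma \ref{boundary} at $z_0\in Z$. In case (b) a single component $w_i$ would be positive on both sides of $z_0$, which is excluded because $\kappa$ is a boundary colouring. So $v=\pm\gamma$ locally on $\partial\Omega$, and there is an identification of $L|_{\partial\Omega}$ with $\ell$ under which $v=\gamma$. Now $\ba=(a,L)$ is a configuration and $v=v_\ba$. By Step 2 and Theorem \ref{thm:crit}, $\ba$ is critical, and the set $\{W>0\}$ is the image of a colouring of $\cN(\ba)$.
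\end{proof}

\begin{teo}\label{bijection}
Restriction to $\partial\Omega$ is a bijection from the disjoint union
\[
\bigsqcup_{\ba\in\Crit(\gamma)}\Col(\cN(\ba),Y)
\]
onto the set of boundary colourings. The lift of the pair corresponding to $\kappa$ is the unique minimizer of $\mathcal E$ in $\cU_\kappa$.
\end{teo}

\begin{proof}
Surjectivity follows from Proposition \ref{minimizer}. Two pairs with the same restriction have the same lift, by Lemma \ref{compare}. The lift determines the colouring and $|v_\ba|$, hence also $\ba$, by Proposition \ref{net}. The last assertion follows from Proposition \ref{minimizer} again.
\end{proof}

If $\Sigma$ is a disk, a net contains no cycle, since a cycle would enclose a face not meeting $\partial\Sigma$. It is thus a forest. A tree has $2+\sum(m(p)-2)$ ends, so the number of trees of a net with $k$ ends in a disk is
\begin{equation}\label{b}
b(\cN)=\frac12\Big(k-\sum_{p\text{ junction}}(m(p)-2)\Big).
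\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
Take $Y=\Ob\times\{1,\dots,k+1\}$ and let $\kappa_*$ give the colour $i$ to $I_i$. The last component of the minimizer in $\cU_{\kappa_*}$ vanishes, so by \eqref{ground} this minimization is problem \eqref{partition}. Let $\ba_*$ be the corresponding critical configuration and $(w_i^*)$ its lift. It has exactly $k$ nodal domains, because each of them contains exactly one arc $I_i$.

Let $\ba\in\Crit(\gamma)$. Each edge of the forest $\cN(\ba)$ separates two different faces. We thus obtain a colouring by giving to each face the least index of the arcs it contains. Let $\kappa$ be its restriction to the boundary. If there are $k$ faces, then $\kappa=\kappa_*$ and $\ba=\ba_*$. In general, the functions
\[
w_i=\sum_{j:\ \kappa(I_j)=i}w_j^*
\]
define an element of $\cU_\kappa$ with $w=|v_{\ba_*}|$. By Theorem \ref{bijection} we have $\varphi(\ba)\leq\varphi(\ba_*)$, with equality only if $|v_\ba|=|v_{\ba_*}|$, that is, $\ba=\ba_*$. Finally, if $\ba$ has $k-2$ poles, \eqref{b} shows that $\cN(\ba)$ is a single tree with $k$ ends, which has $k$ faces.
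\end{proof}

\section{The number of critical points}\label{sec:count}

The fundamental group of a planar surface with $h$ holes is free on $h$ generators. We choose its homomorphism into the symmetric group $\mathfrak S_q$ uniformly at random, let $Y$ be the associated covering, and write $\E$ for the average. We put $d=q-1$, and we use \eqref{b} as the definition of $b(\cN)$ for every net with $k$ ends.

\subsection{Counting colourings}

\begin{lemma}\label{countnet}
For a net $\cN$ in a surface $\Sigma$ with $h$ holes,
\[
\E\,\#\Col(\cN,Y)=q^{1-h}\,d^{\,b(\cN)}\prod_{p\text{ junction}}\frac{d^{\,m(p)-1}+(-1)^{m(p)}}{q}.
\]
\end{lemma}

\begin{proof}
Let first $h=0$, and identify the colours with $\Z/q\Z$. A colouring assigns a nonzero jump to each oriented edge, and the jumps around each junction add up to zero. Since $\Sigma$ is a disk, every such system of jumps comes from exactly $q$ colourings. A cycle of length $m$ has $d^m+(-1)^md$ proper colourings. So, when one jump at a junction of degree $m$ is given, the others can be chosen in $(d^m+(-1)^md)/(qd)$ ways. In each of the $b(\cN)$ trees, choose the jump on one terminal edge, in $d$ ways, and then visit the junctions successively. This gives the formula.

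Let $h\geq1$. We claim that two different components of $\partial\Sigma$ can be joined by a simple arc $\alpha$ which avoids the vertices and crosses $\cN$ at most once. This is clear if some face meets two components. Otherwise label each face by the only component it meets. Every label occurs, and the adjacency graph of the faces is connected. So some edge separates two faces with different labels, and we let $\alpha$ run through these two faces.

Cutting along $\alpha$ gives a surface $\Sigma'$ with $h-1$ holes and a net $\cN'$ with the same junctions. Indeed, every new face is either an old face or touches a copy of $\alpha$. A random covering of $\Sigma$ is obtained from a random covering of $\Sigma'$ by gluing the $q$ lifts of one copy of $\alpha$ to the $q$ lifts of the other, with an independent uniform bijection. The colourings of $\cN$ are the colourings of $\cN'$ which match under this gluing.

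If $\alpha$ misses $\cN$, then $b(\cN')=b(\cN)$, and a colouring of $\cN'$ selects one lift of each copy of $\alpha$. It matches with probability $1/q$. If $\alpha$ crosses $\cN$, then $b(\cN')=b(\cN)+1$, and a colouring selects an ordered pair of distinct lifts of each copy. It matches with probability $1/(qd)$. In both cases the formula follows by induction on $h$.
\end{proof}

\begin{lemma}\label{countboundary}
The average number of boundary colourings is $d^k+(-1)^kd^{\,1-h}$.
\end{lemma}

\begin{proof}
The monodromies $\tau_0,\dots,\tau_h$ of the boundary curves, suitably based and oriented, are uniformly distributed subject to $\tau_0\cdots\tau_h=1$. Let $k_i$ be the number of zeros on the $i$--th curve. Let $J$ be the $q\times q$ matrix of ones, and regard permutations as matrices. The number of boundary colourings over that curve is
\[
\operatorname{tr}\big((J-I)^{k_i}\tau_i\big)=d^{k_i}+(-1)^{k_i}\chi(\tau_i),
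\]
where $\chi(\tau)=\#\{\text{fixed points of }\tau\}-1$ is the character of the standard irreducible representation, of dimension $d$. Expand the product over $i$. Any $h$ of the $\tau_i$ are independent and uniform, and $\chi$ has mean zero. Hence only $d^k$ and $(-1)^k\E\prod_i\chi(\tau_i)$ survive. By Schur orthogonality, the average over $\tau$ of $\chi(\tau)\chi(\tau^{-1}\tau')$ is $\chi(\tau')/d$. Applying this $h$ times gives $\E\prod_i\chi(\tau_i)=\chi(1)/d^h=d^{1-h}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

For $\ba\in\Crit(\gamma)$ define the \emph{weight}
\[
\pi_\ba(t)=\prod_{p\text{ junction}}F_{m(p)-1}(t).
\]
Put $s=\sqrt d$ and $t=s-s^{-1}$. Then $q=s(s+s^{-1})$, $t^2+4=(s+s^{-1})^2$, and
\[
F_j(t)=\frac{s^j-(-s)^{-j}}{s+s^{-1}},\qquad\Lambda_j(t)=s^j+(-s)^{-j}.
\]
In particular $(d^{m-1}+(-1)^m)/q=s^{m-2}F_{m-1}(t)$. By \eqref{b}, Lemma \ref{countnet} becomes
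\begin{equation}\label{weight}
\E\,\#\Col(\cN(\ba),Y)=q^{1-h}s^k\,\pi_\ba(t).
\end{equation}
This number is positive. Hence every critical configuration has a colouring in one of the finitely many $3$--sheeted coverings, and $\Crit(\gamma)$ is finite by Theorem \ref{bijection}. Averaging that bijection over $Y$ and using Lemma \ref{countboundary}, we find
\[
q^{1-h}s^k\sum_{\ba\in\Crit(\gamma)}\pi_\ba(t)=s^{2k}+(-1)^ks^{2-2h}.
\]
Equivalently,
\[
\sum_{\ba\in\Crit(\gamma)}\pi_\ba(t)=(s+s^{-1})^{h-1}\left(s^{k+h-1}+(-1)^ks^{-(k+h-1)}\right)=P_{k,h}(t).
\]
This holds for every $q\geq3$, so for infinitely many $t$, and is therefore an identity of polynomials.\qed

\subsection{Proof of Theorem \ref{thm:bound}(i)}

The polynomial $F_{m-1}$ has nonnegative coefficients. Its term of lowest degree is $1$ if $m$ is even and $\frac{m-1}2t$ if $m$ is odd. Thus, for $\ba\in\Crit_n(\gamma)$,
\begin{equation}\label{lowest}
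\pi_\ba(t)=t^n\prod_{j=1}^n\frac{m(a_j)-1}2+\text{higher terms with nonnegative coefficients}.
\end{equation}
For regular traces the bound follows by taking the coefficient of $t^n$ in \eqref{identity}.

Now let $\gamma$ be as in the statement, and let $\gamma_0$ be regular with $k$ zeros and $\gamma\gamma_0\geq0$. Fix finitely many elements of $\Crit_n(\gamma)$. It suffices to find a regular trace with $k$ zeros for which the multiplicity of each pole of each of these configurations is at least as large as for $\gamma$.

Consider one of them, $(a,L)$, and a square integrable section $f$ of $L$ with compact support in $\Omega$. Let $G\in H^1_0(L)$ solve $-\dive(\sigma\nabla G)=f$. If $v$ is the solution with trace $\eta$, Green's formula gives
\begin{equation}\label{green}
\int_\Omega fv=-\int_{\partial\Omega}\eta\,\partial_\nu G .
\end{equation}
By Lemma \ref{local}, a lower bound on the multiplicity at a pole is equivalent to the vanishing of finitely many such integrals, with $f$ supported in a small disk around the pole. So all our requirements on $\eta$ take the form
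\[
T\eta:=\Big(\int_{\partial\Omega}\eta\,\partial_\nu G_i\Big)_{i=1,\dots,N}=0,
\]
and we know that $T\gamma=0$. In a thin collar of $\partial\Omega$ all the bundles involved are canonically identified, because they all extend $\ell$. There, any linear combination $G$ of the $G_i$ is a solution vanishing on $\partial\Omega$.

The set $\mathcal K=\{\beta\gamma_0:\beta\in C^\infty(\partial\Omega),\ \beta>0\}$ is convex and consists of regular traces with $k$ zeros. Suppose that $0\notin T(\mathcal K)$. A convex subset of $\R^N$ not containing $0$ admits a linear form which is nonnegative and not identically zero on it. This yields a combination $G$ such that $\gamma_0\,\partial_\nu G\geq0$ and $\partial_\nu G\not\equiv0$. Then $\gamma\,\partial_\nu G\geq0$, while its integral vanishes because $T\gamma=0$. Hence $\partial_\nu G=0$ wherever $\gamma\neq0$, and so on an arc of each component of $\partial\Omega$. By unique continuation $G=0$ in the collar, a contradiction. Therefore $T$ vanishes at some element of $\mathcal K$, which is the trace we were looking for.\qed

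\section{Continuous dependence and generic traces}\label{sec:generic}

For a regular trace put $\cW(\gamma)=\{|v_\ba|:\ba\in\Crit(\gamma)\}\subset C^0(\Ob)$. By Proposition \ref{net} this finite set is in bijection with $\Crit(\gamma)$.

\begin{teo}[(Continuous dependence)]\label{thm:cont}
Let $\gamma$ be regular and let $\gamma'$ be sufficiently close to $\gamma$ in $C^2$.
\begin{itemize}
\item[(i)] The Hausdorff distance in $C^0(\Ob)$ between $\cW(\gamma)$ and $\cW(\gamma')$ is at most $\|\gamma-\gamma'\|_{L^\infty}$, and $\#\Crit(\gamma')\geq\#\Crit(\gamma)$.
\item[(ii)] If $\#\Crit(\gamma')=\#\Crit(\gamma)$, the nearest point map $\cW(\gamma')\to\cW(\gamma)$ is a bijection which preserves the weights. Along such traces, the poles of corresponding configurations converge as $\gamma'\to\gamma$.
\end{itemize}
\end{teo}

\begin{proof}
The trace $\gamma'$ has one simple zero near each zero of $\gamma$, and no others. So in every covering $Y$ the boundary colourings $\kappa$ of $\gamma$ correspond bijectively to those, $\kappa'$, of $\gamma'$. Let $W,W'$ be the corresponding lifts. Near a zero, the nonzero components of their traces are $(\gamma^+,\gamma^-)$ and $(\gamma'^+,\gamma'^-)$. It follows that the function $\delta$ of Lemma \ref{compare} equals $|\gamma-\gamma'|$ on all of $\partial\Omega$. Hence
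\begin{equation}\label{lip}
|w-w'|\leq\delta\leq\|\gamma-\gamma'\|_{L^\infty}\qquad\text{in }\Ob .
\end{equation}
Every critical configuration has a colouring in some $Y$, so the estimate in (i) follows. If $\|\gamma-\gamma'\|_{L^\infty}$ is less than a third of the distance between any two elements of $\cW(\gamma)$, the nearest point map is well defined and onto. This proves (i).

Suppose that this map is a bijection, taking $\ba'$ to $\ba$. By \eqref{lip}, $\kappa$ corresponds to $\ba$ in Theorem \ref{bijection} if and only if $\kappa'$ corresponds to $\ba'$. So $\cN(\ba)$ and $\cN(\ba')$ have the same number of colourings in every covering, for every $q$. By \eqref{weight}, $\pi_\ba=\pi_{\ba'}$. In particular $\ba$ and $\ba'$ have the same number of poles, by \eqref{lowest}.

Suppose finally that, along a sequence $\gamma'\to\gamma$, a fixed disk around a pole of $\ba$ contains no pole of $\ba'$. In that disk the $v_{\ba'}$ are bounded single--valued solutions. A subsequence converges to a single--valued solution with modulus $|v_\ba|$, which is impossible since the multiplicity at a pole is odd. So each pole of $\ba$ attracts a pole of $\ba'$, and the proof is complete.
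\end{proof}

To split the junctions of higher multiplicity we use a Runge type lemma, proved by the usual duality argument.

\begin{lemma}\label{runge}
Let $\ba=(a,L)$ be a configuration and let $p_1,\dots,p_r$ be distinct points of $\Omega\setminus a$. There is a solution $v'\in H^1(L)$ with smooth trace, which has multiplicity exactly $3$ at every pole and does not vanish at any $p_i$.
\end{lemma}

\begin{proof}
We first construct such solutions locally. Near $p_i$ take a nonzero constant. On a small disk centered at $a_j$, consider the four dimensional space of traces $\re(\alpha_1 e^{i\theta/2}+\alpha_3 e^{3i\theta/2})$. For some nonzero trace in this space, the coefficient of $(z-a_j)^{1/2}$ in the solution vanishes, so that $m(a_j)\geq3$. This trace has at most three zeros. Theorem \ref{thm:bound}(i), applied on the disk, gives $m(a_j)=3$.

Let $B\subset\subset\Omega$ be a union of still smaller disks with disjoint closures, centered at the $a_j$ and the $p_i$. Let $\mathcal S$ be the closure in $L^2(B)$ of the solutions defined near $\overline B$. Let $\mathcal D\subset\mathcal S$ consist of the restrictions of global solutions with smooth traces. We claim that $\mathcal D$ is dense in $\mathcal S$. Indeed, let $f\in L^2(B)$ be orthogonal to $\mathcal D$, and define $G$ as in \eqref{green}. Then $\partial_\nu G=0$ on $\partial\Omega$, so $G=0$ on the connected set $\Omega\setminus\overline B$. Thus $G$ is a test function for any solution $v$ defined near $\overline B$, and $\int fv=\int\sigma\nabla G\cdot\nabla v=0$.

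By Lemma \ref{local}, the elements of $\mathcal S$ with multiplicity at least $3$ at every pole form a closed subspace $\mathcal S'$ of finite codimension. Hence $\mathcal D\cap\mathcal S'$ is dense in $\mathcal S'$. The conditions $m(a_j)=3$ and $v(p_i)\neq0$ define an open subset of $\mathcal S'$, which is nonempty by the first paragraph. It therefore meets $\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}(ii)]
Let $\mathcal O$ be the set of regular traces for which all junctions of all critical configurations are triple. For $\gamma\in\mathcal O$ and $\ba\in\Crit_n(\gamma)$ we have $\pi_\ba=t^n$, so \eqref{identity} gives $\#\Crit_n(\gamma)=N_n(k,h)$.

We have $F_2(1)=1$ and $F_{m-1}(1)\geq2$ for $m\geq4$. Hence \eqref{identity} at $t=1$ shows that $\#\Crit(\gamma)\leq P_{k,h}(1)$, with equality exactly on $\mathcal O$. By Theorem \ref{thm:cont}(i), $\mathcal O$ is open.

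To prove density, take a nonempty open set of regular traces with $k$ zeros, and choose in it a trace $\gamma$ maximizing $\#\Crit$. By Theorem \ref{thm:cont}(i), this number is constant near $\gamma$. We show that $\gamma\in\mathcal O$. Let $\ba\in\Crit(\gamma)$ and $v=v_\ba$, and let $p_1,\dots,p_r$ be the junctions of even multiplicity. Take $v'$ from Lemma \ref{runge}, with trace $\eta$. For small $\varepsilon\neq0$, the configuration $\ba$ is critical also for $\gamma+\varepsilon\eta$, with solution $v_\varepsilon=v+\varepsilon v'$, and all the poles have multiplicity exactly $3$ for $v_\varepsilon$. Since $|v_\varepsilon|\to|v|$ uniformly, Theorem \ref{thm:cont}(ii) shows that $v_\varepsilon$ and $v$ have the same weight. By \eqref{lowest}, all the poles have multiplicity $3$ for $v$ too.

It remains to check that, for small $\varepsilon\neq0$, the only junctions of $v_\varepsilon$ are the poles. The common weight is then $t^n$, which forces $r=0$. Near a pole we have $|\nabla v|\geq c|z-a_j|^{1/2}$ and $|\nabla v'|\leq C|z-a_j|^{1/2}$, so $\nabla v_\varepsilon\neq0$ in a fixed punctured disk. In a small disk around $p_i$ we have $|\nabla v'|\leq C|v'|$ and $v_\varepsilon(p_i)\neq0$. A junction $z$ of $v_\varepsilon$ in this disk would satisfy $z\neq p_i$ and, by Lemma \ref{local},
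\[
0<|\nabla v(z)|=|\varepsilon\nabla v'(z)|\leq C|\varepsilon v'(z)|=C|v(z)|\leq C'|z-p_i|\,|\nabla v(z)|.
\]
This is impossible if the radius is less than $1/C'$. On the rest of $\Ob$, the quantity $|v|+|\nabla v|$ has a positive lower bound, because the zeros of $\gamma$ are simple, while $v'$ is bounded in $C^1$. So there are no junctions there either.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Part (i) follows from Theorem \ref{thm:bound} and the expansion
\[
F_{k-1}(t)=\sum_{\substack{0\leq n\leq k-2\\ n\equiv k\ (\mathrm{mod}\ 2)}}\binom{\frac{k+n}2-1}{n}t^n .
\]
In part (ii), every configuration has an odd number of poles. By \eqref{lowest}, the coefficient of $t$ on the left of \eqref{identity} is $\frac12\sum_{\Crit_1(\gamma)}(m(a_1)-1)$. The coefficient of $t$ is $j/2$ in $F_j$ for even $j$, and $j$ in $\Lambda_j$ for odd $j$. Hence $N_1(k,h)=2^{h-1}(k+h-1)$ for both parities of $h$.
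\end{proof}

\end{document}
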